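\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd, a4wide, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dei}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{\sc Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cx}{\mathrm{Cx}}
\newcommand{\qCx}{\mathrm{qCx}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ash}{\textrm{!`}}
\newcommand{\fm}{\mathrm{for}}
\newcommand{\jo}{\mathring{\jmath}}
\newcommand{\fo}{\mathring{f}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}

\title{Complex structures, odd derivations and homotopy algebras}
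\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mill\`es: formal complex structures and holomorphic maps are the same as homotopy algebras over the operad $\Cx$ and their $\infty$-morphisms. The linear dual of the bar construction is a completed free commutative algebra with an odd derivation, and there the theorem follows from the chain rule. We also recover the version for complex manifolds and the Koszul property of $\Cx$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An \emph{almost complex structure} on a smooth manifold is an endomorphism $J$ of the tangent bundle with $J^2=-\Id$. It comes from a holomorphic atlas exactly when its Nijenhuis torsion $\N$ is zero \cite{NN}. Expanded in Taylor series at a point, the two conditions become infinitely many quadratic equations between multilinear operations on the tangent space. Such systems are typical of homotopy algebras, and one may ask which operad governs this one.

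For the vanishing of the torsion alone, the answer is due to S.~Merkulov \cite{Mer}, and H.~Strohmayer \cite{Str} established the Koszul property of the underlying operad. J.~Mill\`es \cite{Mil} then treated both conditions together. His operad $\Cx$ encodes, over $\Rb$, complex Lie algebras with a bracket of degree $1$, and $\Cx_\infty$ is the resolution given by curved Koszul duality \cite{HM}. Our purpose is to give a short proof of his main result.

\begin{thmintro}[Theorem \ref{local}]
The category of $\Cx_\infty$-algebra structures on finite-dimensional vector spaces, with $\infty$-morphisms, is equivalent to the category of complex structures on formal manifolds, with holomorphic maps.
\end{thmintro}

The proof in \cite{Mil} develops distributive laws for cooperads and computes the decomposition maps of $\Cx^{\ash}$ as signed sums over shuffles. It then writes out the relations for homotopy algebras and their morphisms, and matches them with Taylor coefficients. All these steps can be avoided by passing to linear duals. The operad dual to $\Cx^{\ash}$ encodes commutative algebras with an odd derivation $D$, whose square need not vanish. The dual of the bar construction is therefore $\Rb\llbracket t\rrbracket[Dt,D^2t,\ldots]$, and a $\Cx_\infty$-structure is a second odd derivation $Q$ with $QD+DQ=0$ and $Q^2=D^2$. Degrees force $Qt^a=J^a_b(t)\,Dt^b$, and the Leibniz rule gives
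\[
(Q^2-D^2)\,t^a=\tfrac12\,\N^a_{bc}\,Dt^b\,Dt^c-(J^2+\Id)^a_c\,D^2t^c .
\]
This proves the theorem on objects. Morphisms take one more line.

The ingredients have earlier sources. The identity above is classical in supersymmetric mechanics, where it expresses the closure of a second supersymmetry: see Coles and Papadopoulos \cite{CP}, Hull \cite[Sections 3.1 and 3.2]{Hul} and Smilga \cite{Smi}. The description of homotopy algebras by derivations of a dual free algebra goes back to Ginzburg and Kapranov \cite{GiK}. Merkulov \cite{Mer} relates his operad to derivations of the de Rham algebra, that is, to the case $D^2=0$. Operads of algebras with a derivation are studied by Loday \cite{Lod}. Bellier-Mill\`es and Yalin \cite{BMY} work out Koszul duality for a curved variant of $\Cx$, and we claim no novelty for the presentation of the dual operad. Our contribution is the proof obtained by recognising the curved Maurer--Cartan equation of $\Cx$ as the supersymmetry relation.

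Mill\`es also gives a version for manifolds. We deduce it by the usual argument of formal geometry \cite{GeK, CFT}.

\begin{thmintro}[Theorem \ref{global}]
The category of complex manifolds and holomorphic maps is equivalent to the category of flat families of $\Cx_\infty$-algebras and flat families of $\infty$-morphisms.
\end{thmintro}

\subsection*{Layout}

Section \ref{s1} fixes the geometric notation. Section \ref{s2} recalls the operadic definitions and dualises them, and Section \ref{s3} proves the main theorem. Section \ref{s4} treats manifolds. The appendix shows that $\Cx_\infty$ resolves $\Cx$; this justifies the name ``homotopy algebra'' but is not needed for either theorem. We take only definitions from \cite{Mil}, and refer to its arXiv version.

\subsection*{Notations and conventions}

The ground field is $\Rb$, degrees are cohomological, the symbol $s$ has degree $-1$, and repeated indices are summed. The spaces $V$ and $W$ are finite-dimensional and concentrated in degree $0$. Duals of graded spaces are taken degree by degree, with the Koszul sign rule:
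\[
g^*\phi=(-1)^{|g||\phi|}\,\phi\, g,\qquad
\langle \phi\otimes\psi,\,x\otimes y\rangle=(-1)^{|\psi||x|}\phi(x)\psi(y).
\]
We write $S$ for the free graded commutative algebra and $\overline S$ for its augmentation ideal.

\section{Formal complex structures}\label{s1}

This section writes in coordinates the equations that we have to recover.

Let $(e_a)$ be a basis of $V$ and $(t^a)$ the dual basis. The \emph{formal manifold} $V_\fm$ has ring of functions $\O_V=\Rb\llbracket t^a\rrbracket$, with maximal ideal $\m_V$. An endomorphism $J$ of its tangent module is a matrix over $\O_V$, with $J\partial_b=J^a_b\partial_a$. Its \emph{Nijenhuis torsion}
\[
\N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]+J^2[X,Y]
\]
has components
\begin{equation}\label{nij}
\N^a_{bc}=\left(J^e_b\,\partial_eJ^a_c-J^a_e\,\partial_bJ^e_c\right)-\left(J^e_c\,\partial_eJ^a_b-J^a_e\,\partial_cJ^e_b\right).
\end{equation}
Let $(u^p)$ be linear coordinates on $W$. A \emph{formal map} $F:V_\fm\to W_\fm$ is a family of series $F^p\in\m_V$, and formal maps compose by substitution.

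\begin{dei}
The endomorphism $J$ is a \emph{complex structure} if $J^2=-\Id$ and $\N=0$. A formal map $F:(V_\fm,J)\to(W_\fm,J')$ is \emph{holomorphic} if $dF\cdot J=J'(F)\cdot dF$, that is,
\begin{equation}\label{hol}
\partial_bF^p\,J^b_a={J'}^p_q(F)\,\partial_aF^q .
\end{equation}
\end{dei}

\section{Operadic interpretation by derivations}\label{s2}

We recall what $\Cx_\infty$-algebras and $\infty$-morphisms are, and we translate both notions into commutative algebra.

\subsection{Definitions and notations}

The operad $\Cx$ is generated by a unary operation $j$ of degree $0$ and a symmetric binary operation $\ell$ of degree $1$, with relations
\[
j\circ j+\id,\qquad \ell\circ_ij-j\circ\ell\quad(i=1,2),\qquad \mathrm{Jac}(\ell).
\]
Here $\mathrm{Jac}(\ell)$ is the sum of the three cyclic permutations of $\ell\circ_1\ell$. Deleting the term $\id$ gives a quadratic operad $\qCx$. Its Koszul dual cooperad $\C$ is cogenerated by $\iota=sj$, of degree $-1$, and $\lambda=s\ell$, of degree $0$, with corelations
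\begin{equation}\label{corel}
\iota\circ\iota,\qquad \lambda\circ_i\iota+\iota\circ\lambda\quad(i=1,2),\qquad \mathrm{Jac}(\lambda).
\end{equation}
The plus sign comes from moving $s$ past $\ell$. The deleted term is recorded by the \emph{curvature} $\theta$, which sends $\iota\circ\iota$ to $\id$ and is zero in all other arities and degrees. By definition, $\Cx^{\ash}=(\C,\theta)$ and $\Cx_\infty$ is the cobar construction $\Omega\Cx^{\ash}$ of \cite[Section 3.3]{HM}.

Let $\C(V)=\bigoplus_{n\geq1}\C(n)\otimes_{\Sb_n}V^{\otimes n}$ be the cofree conilpotent coalgebra and $\pi:\C(V)\to V$ its projection. We use two standard universal properties.
\begin{enumerate}
\item[(U1)] Composition with $\pi$ identifies coderivations of $\C(V)$ with linear maps $\C(V)\to V$, and coalgebra morphisms $\C(V)\to\C(W)$ with linear maps $\C(V)\to W$ of degree $0$ \cite[Chapters 5 and 6]{LV}.
\item[(U2)] A $\Cx_\infty$-algebra structure on $V$ is a map $\alpha:\C(V)\to V$ of degree $1$ solving the curved Maurer--Cartan equation $\alpha\star\alpha=\theta_V$ \cite[Sections 3.2 and 3.3]{HM}. Here $\alpha\star\alpha=\alpha\delta$, where $\delta$ is the coderivation with $\pi\delta=\alpha$. The map $\theta_V$ sends $(\iota\circ\iota)\otimes v$ to $v$ and is zero in all other arities and degrees.
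\end{enumerate}
Thus a $\Cx_\infty$-structure is a coderivation $\delta$ of degree $1$ such that
\begin{equation}\label{mc}
\pi\delta^2=\theta_V .
\end{equation}
An \emph{$\infty$-morphism} $(V,\delta)\rightsquigarrow(W,\delta')$ is a coalgebra morphism $f:\C(V)\to\C(W)$ with $f\delta=\delta'f$.

\subsection{The dual operad}

A tree of arity $n$ and degree $-k$ has $n-1$ vertices $\lambda$ and $k$ vertices $\iota$. Hence $\C$ is finite-dimensional in each arity and degree, and its dual $\P=\C^*$ is an operad.

\begin{lem}\label{dual}
A $\P$-algebra is a graded commutative associative algebra, without unit, equipped with a derivation $D$ of degree $1$. The free $\P$-algebra on a graded space $U$ is $\overline S(U\oplus DU\oplus D^2U\oplus\cdots)$.
\end{lem}

\begin{proof}
Quadratic cooperads and quadratic operads are defined by dual universal properties. So $\P$ is generated by the duals of $\iota$ and $\lambda$, namely an operation $D$ of degree $1$ and a commutative product $\mu$ of degree $0$, and its relations are the annihilator of \eqref{corel} among trees with two vertices. In arity $1$ this annihilator is zero. In arity $2$ there are three trees, and it is spanned by $D\circ\mu-\mu\circ_1D-\mu\circ_2D$, the Leibniz rule. In arity $3$ there are three trees, and the annihilator of their sum is spanned by their differences, which express associativity.

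On $\overline S(\bigoplus_kD^kU)$, let $D$ be the derivation sending $D^kx$ to $D^{k+1}x$. A linear map $g$ from $U$ to a $\P$-algebra has a unique multiplicative extension with $D^kx\mapsto D^kg(x)$. This extension commutes with $D$, since it does so on generators.
\end{proof}

\subsection{The dual of the cofree coalgebra}\label{ss:dual}

The space $\C(V)^*$ is a $\P$-algebra, and we regard $t^a$ as its element $t^a\pi$. In each arity and degree, the resulting morphism $\P(V^*)\to\C(V)^*$ is the symmetrisation map
\[
\left(\P(n)\otimes (V^*)^{\otimes n}\right)_{\Sb_n}\longrightarrow\left(\left(\C(n)\otimes V^{\otimes n}\right)_{\Sb_n}\right)^*,
\]
which is bijective in characteristic $0$. The dual of a sum over arities is a product, so $\C(V)^*$ is the completion of $\P(V^*)$ by arity. After adjoining a unit, Lemma \ref{dual} gives
\[
A_V:=\Rb\oplus\C(V)^*=\O_V[Dt^a,\,D^2t^a,\,\ldots],\qquad |D^kt^a|=k .
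\]
Each $A_V^k$ is a free $\O_V$-module of finite rank. With $\gamma^a=Dt^a$ and $\eta^a=D^2t^a$, we have
\begin{equation}\label{low}
A_V^0=\O_V,\qquad A_V^1=\bigoplus_a\O_V\,\gamma^a,\qquad A_V^2=\bigoplus_a\O_V\,\eta^a\ \oplus\ \bigoplus_{b<c}\O_V\,\gamma^b\gamma^c .
\end{equation}

\begin{lem}[Chain rule]\label{chain}
Let $\Phi:A_W\to A_V$ be a morphism of unital graded algebras with $F^p:=\Phi u^p\in\m_V$, and let $R:A_W\to A_V$ be a homogeneous derivation along $\Phi$. For $g\in\O_W$,
\[
\Phi g=g(F),\qquad Rg=(\partial_pg)(F)\,Ru^p .
\]
If moreover $RD=\pm DR$ and $Ru^p=0$ for all $p$, then $R=0$.
\end{lem}

\begin{proof}
The formulas hold for polynomials. As $\Phi(\m_W^r)\subset\m_V^r$ and $R(\m_W^{r+1})\subset\m_V^rA_V$, they hold for series modulo every power of $\m_V$, hence exactly. Under the last hypothesis, $R$ kills $\O_W$ and all the $D^ku^p$, and these generate $A_W$.
\end{proof}

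\subsection{Homotopy algebras and their morphisms}

\begin{prop}\label{dict}\leavevmode
\begin{enumerate}
\item[(i)] Coderivations $\delta$ of $\C(V)$ of degree $1$ correspond bijectively to matrices $J$ over $\O_V$, by
\[
Qt^a=J^a_b\,\gamma^b,\qquad Q:=\delta^* .
\]
The map $Q$ is a derivation of $A_V$ with $QD=-DQ$. The coderivation $\delta$ is a $\Cx_\infty$-structure if and only if $Q^2t^a=D^2t^a$ for all $a$.
\item[(ii)] Coalgebra morphisms $f:\C(V)\to\C(W)$ correspond bijectively to formal maps $F:V_\fm\to W_\fm$, by $F^p=f^*u^p$, and this respects identities and composition. The map $f^*$ is an algebra morphism commuting with $D$. We have $f\delta=\delta'f$ if and only if $Qf^*u^p=f^*Q'u^p$ for all $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By (U1), $\delta$ amounts to the components $t^a\pi\delta=Qt^a$ of its projection. These are arbitrary elements of $A_V^1$, so \eqref{low} gives the bijection. The transpose of a coderivation is a derivation of the dual $\P$-algebra. For the operation $\mu$ this is the Leibniz rule, and for the odd operation $D$ it reads $QD=-DQ$. Finally, the sign rule gives
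\[
Q^2t^a=-t^a\pi\delta^2,\qquad D^2t^a=-t^a\theta_V ,
\]
the second because $\langle D\otimes D,\iota\otimes\iota\rangle=-1$. So \eqref{mc} is equivalent to $Q^2t^a=D^2t^a$.

(ii) By (U1), $f$ amounts to the components $u^p\pi f=f^*u^p$, which are arbitrary elements of $(\C(V)^*)^0=\m_V$. The transpose $f^*$ is a morphism of $\P$-algebras. By Lemma \ref{chain} it acts on $\O_W$ by substitution of $F$, whence the compatibility with identities and composition. The transpose of $f\delta-\delta'f$ is $Qf^*-f^*Q'$, a derivation along $f^*$ which anticommutes with $D$. By Lemma \ref{chain} again, it is zero as soon as it kills the $u^p$.
\end{proof}

\begin{rem}
These bijections are the Taylor formulas of \cite[Section 3]{Mil}. In the monomial basis of $\P(n)$, consider $x_1\cdots x_{n-1}Dx_n$ and $x_1\cdots x_n$. The operations $\jo_n$ and $\fo_n$ of \cite{Mil} are the values of $\pi\delta$ and $\pi f$ on the corresponding vectors of the dual basis. With $t=t^ae_a$, the symmetrisation map above gives
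\[
J(t)\,v=\sum_{n\geq0}\frac1{n!}\,\jo_{n+1}(t,\ldots,t;v),\qquad F(t)=\sum_{n\geq1}\frac1{n!}\,\fo_n(t,\ldots,t).
\]
\end{rem}

\section{Homotopy algebras are formal complex structures}\label{s3}

It remains to evaluate the two conditions of Proposition \ref{dict}.

\begin{thm}[Mill\`es]\label{local}
The assignments $\delta\mapsto J$ and $f\mapsto F$ define an equivalence of categories, bijective on objects and on morphisms,
\[
\left\{\begin{gathered}\Cx_\infty\text{-algebra structures on}\\ \text{finite-dimensional spaces }V,\\ \text{with }\infty\text{-morphisms}\end{gathered}\right\}
\ \xrightarrow{\ \cong\ }\
\left\{\begin{gathered}\text{complex structures on}\\ \text{formal manifolds }V_\fm,\\ \text{with holomorphic maps}\end{gathered}\right\}.
\]
\end{thm}

\begin{proof}
Since $Q$ anticommutes with $D$,
\[
Q\gamma^e=-D(J^e_c\,\gamma^c)=-\partial_bJ^e_c\,\gamma^b\gamma^c-J^e_c\,\eta^c .
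\]
Therefore
\[
Q^2t^a=(QJ^a_c)\,\gamma^c+J^a_e\,Q\gamma^e
=\left(J^e_b\,\partial_eJ^a_c-J^a_e\,\partial_bJ^e_c\right)\gamma^b\gamma^c-J^a_eJ^e_c\,\eta^c .
\]
The $\gamma^b$ anticommute, so \eqref{nij} turns this into
\[
Q^2t^a-D^2t^a=\sum_{b<c}\N^a_{bc}\,\gamma^b\gamma^c-(J^2+\Id)^a_c\,\eta^c .
\]
By \eqref{low}, the right-hand side vanishes for all $a$ if and only if $\N=0$ and $J^2=-\Id$. With Proposition \ref{dict}(i), this is the bijection on objects.

For morphisms, $f^*$ commutes with $D$, so
\[
Qf^*u^p-f^*Q'u^p=QF^p-{J'}^p_q(F)\,DF^q=\left(\partial_bF^p\,J^b_a-{J'}^p_q(F)\,\partial_aF^q\right)\gamma^a .
\]
This vanishes for all $p$ if and only if \eqref{hol} holds. Proposition \ref{dict}(ii) concludes the proof.
\end{proof}

\begin{rem}
By Lemma \ref{chain}, a complex structure satisfies $Q^2=D^2$ on all of $A_V$. Killing the $D^kt^a$ for $k\geq2$ leaves the de Rham algebra, where only the equation $\N=0$ is visible. The condition $J^2=-\Id$ is the coefficient of the second differentials.
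\end{rem}

\section{From formal manifolds to manifolds}\label{s4}

We describe the bundles and connections of \cite[Section 4]{Mil} in a chart. One change of variables then identifies their flat sections.

\subsection{Formal coordinates and connections}

Equip each smooth manifold $M$ with a smooth family of formal coordinate systems $\varphi_x:(T_xM)_\fm\to(M,x)$ whose differential at $0$ is the identity. Such a family is the same as a section of the bundle $M^{\mathrm{aff}}$ of formal coordinate systems modulo linear changes. The exponential map of a Riemannian metric provides one. Write $\varphi'$ for the family chosen on a second manifold $N$.

Let $E(M)\to M$ be the bundle whose fibre at $x$ consists of the endomorphisms of the tangent module of $(T_xM)_\fm$. Let $F(M,N)\to M$ be the bundle whose fibre at $x$ consists of the pairs $(y,f)$, with $y\in N$ and $f:(T_xM)_\fm\to(T_yN)_\fm$ a formal map. Sections are required to be smooth, coefficient by coefficient.

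In a chart of $M$, the Gelfand--Kazhdan form has as components the formal vector fields
\[
\omega_a=-(d_t\varphi_x)^{-1}\,\frac{\partial\varphi_x}{\partial x^a},
\]
and $\omega'_p$ is defined likewise on $N$. The connections are given by the action of these vector fields on the fibres: sections $\sigma$ of $E(M)$ and $(y,f)$ of $F(M,N)$ are \emph{flat} when, respectively,
\begin{equation}\label{flat}
\frac{\partial\sigma}{\partial x^a}+L_{\omega_a}\sigma=0,\qquad\qquad
\frac{\partial f}{\partial x^a}+d_tf(\omega_a)=\frac{\partial y^p}{\partial x^a}\;\omega'_p\circ f ,
\end{equation}
where $L$ is the Lie derivative.

\begin{lem}\label{jets}
Flat sections of $E(M)$ correspond bijectively to smooth endomorphisms $J$ of $TM$, by $\sigma_x=\varphi_x^*J$. Flat sections of $F(M,N)$ correspond bijectively to smooth maps $G:M\to N$, by $y(x)=G(x)$ and $f_x=(\varphi'_{G(x)})^{-1}\circ G\circ\varphi_x$.
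\end{lem}

\begin{proof}
The formulas force $J(x)=\sigma_x(0)$ and $G=y$, so we may work in charts. Put $X_a=\partial/\partial x^a+\omega_a$. The first equation in \eqref{flat} says that the Lie derivative of the fibrewise tensor $\sigma$ along $X_a$ is zero. Multiplied by the invertible differential of $\varphi'_{y(x)}$, the second says that $X_a(\varphi'_{y(x)}\circ f_x)=0$.

Replace the variable $t$ by $h=\varphi_x(t)-x$. By the definition of $\omega_a$, the field $X_a$ kills $x+h$, so in the variables $(x,h)$ it equals $\partial/\partial x^a-\partial/\partial h^a$. Let $\tau=\sum_\beta\tau_\beta(x)\,h^\beta/\beta!$ be either the matrix of $\sigma_x$ or the series $\varphi'_{y(x)}\circ f_x$, written in these variables. In both cases flatness reads $\partial\tau/\partial x^a=\partial\tau/\partial h^a$ for all $a$, which is equivalent to $\tau_\beta=\partial^\beta\tau_0$ for all $\beta$. This says that $\tau(x,\cdot)$ is the Taylor series at $x$ of the smooth function $\tau_0$, which is $J$ or $G$.
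\end{proof}

\subsection{Complex manifolds as flat families}

Let $E_{cx}(M)\subset E(M)$ consist of the $\Cx_\infty$-structures on the spaces $T_xM$. Given sections $\sigma$ of $E_{cx}(M)$ and $\sigma'$ of $E_{cx}(N)$, let $F_{cx}(M,N)\subset F(M,N)$ consist of the pairs $(y,f)$ over $x$ such that $f$ is an $\infty$-morphism from $\sigma_x$ to $\sigma'_y$. Such sections are composed fibre by fibre.

\begin{thm}[Mill\`es]\label{global}
Manifolds $M$ with a flat section of $E_{cx}(M)$, with the flat sections of $F_{cx}(M,N)$ as morphisms, form a category equivalent to that of complex manifolds and holomorphic maps.
\end{thm}

\begin{proof}
The tensors $J^2+\Id$, $\N$ and $dG\cdot J-J'(G)\cdot dG$ are natural under changes of coordinates, and their formation commutes with Taylor expansion. Each is zero if and only if its Taylor series is zero at every point. By Theorem \ref{local}, the bijections of Lemma \ref{jets} therefore match flat sections of $E_{cx}(M)$ with complex structures, and flat sections of $F_{cx}(M,N)$ with holomorphic maps. They respect identities and composition, because the Taylor series of a composite is the composite of the Taylor series.
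\end{proof}

\appendix

\section{The Koszul property}

Lemma \ref{dual} also shows, without distributive laws, that $\Cx_\infty$ resolves $\Cx$. Let $\Lie_1$ be the operad generated by $\ell$ with the relation $\mathrm{Jac}(\ell)$. We use two classical results.
\begin{itemize}
\item For a quadratic operad $\mathcal Q$, the map $\Omega\mathcal Q^{\ash}\to\mathcal Q$ is a quasi-isomorphism if and only if the homology of the Koszul complex $\mathcal Q^{\ash}\circ_\kappa\mathcal Q$ is spanned by the identity \cite[Section 7.4]{LV}.
\item The operad $\Lie$, and hence its shift $\Lie_1$, is Koszul \cite{GiK}: the reduced Chevalley--Eilenberg homology of the free algebra $\Lie_1(U)$ is $U$.
\end{itemize}

\begin{prop}
The canonical morphism $\Cx_\infty\to\Cx$ is a cofibrant resolution.
\end{prop}

\begin{proof}
In $\Cx$ and in $\qCx$, the relations move every $j$ to the root. Both operads are therefore equal to $\Lie_1+j\,\Lie_1$. Their evident maps to $\mathbb C\otimes\Lie_1$ and $\Rb[j]/(j^2)\otimes\Lie_1$ are then isomorphisms.

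Let $U$ be a finite-dimensional vector space and $L=\Lie_1(U)$, so that $\qCx(U)=L\oplus jL$. Evaluated on $U$, the Koszul complex of $\qCx$ is $\C(L\oplus jL)$, with the coderivation whose projection is given by $j$ and $\ell$. It is graded by the number of letters from $U$, and each piece is finite-dimensional in each degree. Dualise piece by piece and adjoin a unit. As in Section \ref{ss:dual}, we obtain
\[
B=S\Big(\bigoplus_{k\geq0}D^k(X\oplus Y)\Big),
\]
where $X$ and $Y$ are the duals of $L$ and $jL$. Its differential $Q$ is a derivation anticommuting with $D$.

Since $jL$ is an ideal containing the image of $j$, the subalgebra $S(X)$ is stable under $Q$, and it is the Chevalley--Eilenberg algebra of $L$. The transpose $j^*:Y\to X$ is bijective, and $Qy=\pm D(j^*y)$ modulo products for $y\in Y$. Hence $QD^ky=\pm D^{k+1}(j^*y)$ modulo products. Put $Z=\bigoplus_kD^kY$. Then $X\oplus Z\oplus QZ$ maps isomorphically onto the indecomposables of $B$. As every generator contains at least one letter, this space generates $B$ freely, and
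\[
B\cong S(X)\otimes S(Z\oplus QZ)
\]
as dg algebras. The second factor has cohomology $\Rb$ and the first has reduced cohomology $U^*$. This holds for every $U$, so the homology of the Koszul complex is spanned by the identity, and $\Omega\C\to\qCx$ is a quasi-isomorphism.

Now filter $\Cx_\infty$ by the number of vertices $\iota$, and $\Cx$ by the number of vertices $j$. These filtrations are increasing, exhaustive and bounded below. The curvature term of the differential lowers the first by $2$. By the first paragraph, the graded map associated with $\Cx_\infty\to\Cx$ is thus $\Omega\C\to\qCx$, so $\Cx_\infty\to\Cx$ is a quasi-isomorphism. Finally, $\Cx_\infty$ is cofibrant, because it is free as a graded operad and the differential of each generator involves only generators with fewer vertices.
\end{proof}

\end{document}
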